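# Batch codes with nearly optimal redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every field, we construct systematic linear primitive multiset $k$-batch codes of dimension $n$ and redundancy $O(\sqrt{nk}\,\log^{3/2}k)$, for all $3\le k\le n^c$, where $c>0$ is an absolute constant. This matches the $\Omega(\sqrt{nk})$ lower bound of Li and Wootters up to the factor $\log^{3/2}k$. In particular, the optimal redundancy is $\Theta(\sqrt n)$ for every fixed $k\ge3$. A second construction has redundancy $O(k\sqrt n)$ for $k\le n^{1/2-\gamma}$. It reaches rate $1-k^{-\alpha}$ with $O(k^{2+2\alpha})$ servers, whereas the high-girth method of Dimakis, Gál, Rawat and Song requires $\Omega(k^{3+2\alpha})$.

## 1. Introduction

A *(primitive multiset) $k$-batch code* [IKOS] encodes $n$ information symbols into $N$ symbols, one per server. Any $k$ requests for information symbols, with repetitions allowed, must be answerable from $k$ pairwise disjoint sets of code symbols. Let $r_{\mathbb F}(n,k)$ be the least redundancy $N-n$ of a systematic linear $k$-batch code over the field $\mathbb F$. Logarithms are to base 2.

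### Previous results

Dimakis, Gál, Rawat and Song [DGRS] built batch codes from bipartite graphs of girth at least 8. They obtained rate $1-k^{-\alpha}$ with $O(k^{3+4\alpha})$ servers, with better bounds for some $\alpha$. They also showed that their method needs $\Omega(k^{3+2\alpha})$ servers.

Later work, including [AY], led to the following upper bounds for binary codes. Up to logarithmic factors, these are the best we know of; see the summaries in [LW1, HPPVY].

| Range | Redundancy | Source |
|---|---|---|
| fixed $k$ | $O(\sqrt n\log n)$ | [VY] |
| $k=o(n^{1/3}/\log n)$ | $O(k^{3/2}\sqrt n\log n)$ | [PV] |
| $k=n^\varepsilon$, $\varepsilon<1/2$ | $\tilde O(n^{\log_43+(2-\log 3)\varepsilon})$ | [PPV] |
| $k=n^\varepsilon$, $0.41<\varepsilon\le0.648$ | about $n^{0.9035+0.1448\varepsilon}$ | [HPPVY] |

Redundancy $O(\sqrt n)$ was known for binary codes only for a few small values of $k$.

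The best lower bound is due to Li and Wootters [LW1]; see [AG] for another proof. It states that $r_{\mathbb F}(n,k)=\Omega(\sqrt{nk})$ for every field and every $k\ge3$. Thus for $k=n^\varepsilon$ with small $\varepsilon$, the exponent of the redundancy was known only to lie between $(1+\varepsilon)/2$ and $(1+3\varepsilon)/2$.

### New results

**Theorem 1.** There are absolute constants $c,C>0$ such that for every field $\mathbb F$ and all $3\le k\le n^c$,
$$r_{\mathbb F}(n,k)\le C\sqrt{nk}\,(\log k)^{3/2}.$$

Together with [LW1], this gives
$$r_{\mathbb F}(n,\lfloor n^\varepsilon\rfloor)=n^{(1+\varepsilon)/2+o(1)}\quad(0<\varepsilon\le c),\qquad r_{\mathbb F}(n,k)=\Theta(\sqrt n)\quad(k\ge3\text{ fixed}).$$

The codes of Theorem 1 serve requests for all code symbols, so each symbol has $k$ disjoint repair groups. Even for that weaker property, the best previous bound we know in this range is $O(k^{0.585}\sqrt n)$, over large alphabets [LW2].

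The constant $c$ is small. We prove the theorem with $c=10^{-6}$ and do not optimize it. Our second result covers much larger $k$.

**Theorem 2.** For every $\gamma>0$ there is $C_\gamma$ such that for every field $\mathbb F$ and all $k\le n^{1/2-\gamma}$,
$$r_{\mathbb F}(n,k)\le C_\gamma\, k\sqrt n .$$

This improves the exponents in the table for every $0<\varepsilon\le0.47$. In the parameters of [DGRS], the two theorems give the following.

**Corollary 3.** For every $\alpha>0$ and $k\ge3$ there are multiset $k$-batch codes of rate at least $1-k^{-\alpha}$ on $O_\alpha(k^{2+2\alpha})$ servers. If $\alpha\ge1/(2c)$, then $O(k^{1+2\alpha}\log^3k)$ servers suffice.

*Proof.* The rate is at least $1-r_{\mathbb F}(n,k)/n$. Take $n$ to be a large constant times $k^{2+2\alpha}$ in Theorem 2, or a large constant times $k^{1+2\alpha}\log^3k$ in Theorem 1. ∎

As in [DGRS], the gadget lemma of [IKOS] extends these codes to any multiple of $n$ data items, with the same rate and number of servers. Unlike the constructions of [DGRS], ours use random choices.

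### Outline

Theorem 1 comes from a new graph condition for batch codes, which concerns induced matchings rather than girth.

We split the coordinates into cells and take a bipartite graph whose edges are coloured by the cells. Each edge arranges its cell as a square grid. Edges with a common left endpoint share their row checks, and edges with a common right endpoint share their column checks. Sharing saves redundancy, but it makes recovery sets collide. We show that if the requests use edges forming an induced matching, then a few further checks remove all collisions.

Section 2 constructs the graph, Section 3 converts it into a code, and Section 4 proves Theorem 2.

Induced matchings were used to control interference on shared channels in [BLM, AMS]. Related extremal constructions were applied to batch codes, through hypergraph girth, in [RST].

## 2. A coloured graph with many induced matchings

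A matching is *induced* if no other edge of the graph joins two of its vertices. Call a bipartite graph with edges coloured by $[s]$ *$(s,k)$-universal* if, for every sequence $\sigma_1,\dots,\sigma_k\in[s]$, there are distinct edges $e_1,\dots,e_k$ of these colours that form an induced matching.

The next lemma is a variant of the construction of Alon, Moitra and Sudakov [AMS]. We include a proof.

**Lemma 4.** For all integers $u,t\ge1$ there is a bipartite graph on $O(\sqrt{ut}+t^2)$ vertices whose edge set is a disjoint union of $u$ induced matchings of size $t$.

*Proof.* Take two copies of $\{0,1,2,3\}^d$. Let $\mu$ be the mean of $\|x-y\|^2$ for independent uniform $x,y$. Its variance is at most $81d/4$. Join $x$ to $y$ if $\big|\|x-y\|^2-\mu\big|\le10\sqrt d$. By Chebyshev's inequality there are at least $\frac34 16^d$ edges.

Distinct edges $(x,y)$ and $(x',y')$ with $x+y=x'+y'$ are vertex-disjoint. They satisfy $\|x-y'\|=\|x'-y\|$ and, by the parallelogram law,
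$$\|x-y'\|^2+\|x-x'\|^2=\tfrac12\big(\|x-y\|^2+\|x'-y'\|^2\big).$$
So if a third edge joins them, then $\|x-x'\|^2\le20\sqrt d$. For a given $x$, at most $(2d+1)^{20\sqrt d}=2^{o(d)}$ integer vectors $x'$ satisfy this inequality.

Greedy colouring therefore splits the edges with a given sum into $2^{o(d)}$ induced matchings. There are $7^d$ sums. For $d\ge d_0$, the edge set thus splits into at most $8^d$ induced matchings.

Take the least $d\ge d_0$ with $2^d\ge4t$ and $16^d\ge2ut$. Cut each matching into blocks of size $t$, discarding at most $t8^d\le\frac14 16^d$ edges in total. At least $u$ blocks remain. Keep $u$ of them and delete all other edges. The number of vertices is $2\cdot4^d=O(\sqrt{ut}+t^2)$. ∎

We combine these graphs using Hall's theorem, as in the expander construction of [IKOS].

**Lemma 5.** For $k\ge3$ there is a $(k^3,k)$-universal graph with $O(k^2\log^{3/2}k)$ vertices and at most $k^7$ edges.

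*Proof.* Put $s=k^3$ and $M=\lceil\log(8k^4)\rceil$. For each power of two $t\le k$, let $p=\lfloor k/t\rfloor$ and create $2p$ buckets. Each colour chooses $M$ of these buckets independently and uniformly.

The probability that, for some $j\le p$, some $j$ colours make all their choices within $j$ buckets is at most
$$\sum_{j\ge1}(s\cdot2p\cdot2^{-M})^j\le\sum_{j\ge1}4^{-j}<1 .$$
Fix choices for which this does not happen. By Hall's theorem, any set of at most $p$ colours can be assigned distinct buckets among their choices.

For a bucket chosen by $u\ge1$ colours, take the graph of Lemma 4 and give each of these colours one of its matchings. By Cauchy–Schwarz, the graphs for this value of $t$ have
$$O\big(\sqrt{2p\cdot sM\cdot t}+pt^2\big)=O(k^2\sqrt{\log k})$$
vertices in total. Let $\Gamma$ be the disjoint union of all these graphs, over all $t$. It has $O(k^2\log^{3/2}k)$ vertices and at most $2kMs\le k^7$ edges.

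Given $\sigma_1,\dots,\sigma_k$, write the multiplicity of each colour as a sum of distinct powers of two. A given $t$ occurs for at most $\lfloor k/t\rfloor$ colours. Assign these colours distinct buckets and take their matchings there. Each bucket contributes at most one induced matching, so the union is induced. ∎

## 3. From universal graphs to batch codes

**Proposition 6.** Let $\kappa=\lfloor(\log n)/30000\rfloor$ and $K=2^\kappa$, and suppose $\kappa\ge50$. If there is an $(s,k)$-universal graph $\Gamma$ with $\nu$ vertices and at most $K$ edges, then for every field $\mathbb F$,
$$r_{\mathbb F}(n,k)\le2^8(\nu+4)\sqrt{n/s}.$$

*Proof of Theorem 1 from Proposition 6.* If $3\le k\le n^{10^{-6}}$, then $\kappa\ge33\log k-1\ge\max(50,7\log k)$. So the proposition applies to the graph of Lemma 5. It gives redundancy
$$O\big(k^2\log^{3/2}k\cdot\sqrt{n/k^3}\big)=O\big(\sqrt{nk}\,\log^{3/2}k\big).\qquad∎$$

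We now prove the proposition. Delete isolated vertices, so that $\nu\le2K$. Every colour appears on at least $k$ edges, so $s,k\le K$.

### 3.1 Spaces of checks

Let $X$ be a finite set. A linear space $V\subseteq\mathbb F^X$ *serves* a batch $(x_1,\dots,x_k)\in X^k$ if there are $f_1,\dots,f_k\in V$ such that

$$f_i(x_i)=1\ \text{ for all } i,\quad\text{and the sets }\operatorname{supp}(f_i)\setminus\{x_i\}\text{ are pairwise disjoint.}\tag{1}$$

**Lemma 7.** If $V$ serves every batch in $X^k$ and $|X|-\dim V\ge n$, then $r_{\mathbb F}(n,k)\le\dim V$.

*Proof.* Every word $w\in V^\perp$ satisfies $w(x_i)=-\sum_{y\ne x_i}f_i(y)w(y)$. These $k$ formulas use disjoint sets of coordinates. Choose an information set of $V^\perp$, set all but $n$ of its symbols to zero, and delete those coordinates. The result is a systematic $k$-batch code of dimension $n$ and redundancy $\dim V$. ∎

### 3.2 The geometry of a cell

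Coordinates will be indexed by vectors over $\mathbb F_2$, whatever the code alphabet $\mathbb F$ is. Subspaces of the index space, and their dimensions, are taken over $\mathbb F_2$. We write $\mathbf 1[C]$ for the $\mathbb F$-valued indicator function of a set $C$, and $S^*=S\setminus\{0\}$.

Let $m$ be the least integer with $s\,2^{14m+72\kappa}\ge2n$. Since $s\le K$, we have $m\ge2000\kappa$. Put
$$Y=(\mathbb F_{2^{24\kappa}})^3,\qquad G=(\mathbb F_{2^m})^2,\qquad Z=G^7,\qquad E=Y\oplus Z.$$
Then $\dim E=2h$, where $h=7m+36\kappa$. Let $X=[s]\times E$, so that $2n\le|X|<2^{15}n$. The sets $\{\sigma\}\times E$ are the *cells*. The group $E$ acts on each cell by translation.

**Subspaces of $Y$.** Choose distinct $\theta_1,\dots,\theta_k\in\mathbb F_{2^{24\kappa}}$, and put
$$\Pi_i=\{(y_0,y_1,y_2):y_0+y_1\theta_i+y_2\theta_i^2=0\},\qquad P_{ji}=\Pi_j\cap\Pi_i\quad(j<i).$$
Then $\dim\Pi_i=48\kappa$ and $\dim P_{ji}=24\kappa$. A nonzero vector lies in at most two of the $\Pi_i$.

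**Subspaces of $G$.** Choose distinct $\mathbb F_{2^m}$-lines $\ell_1,\dots,\ell_k$ through $0$ in $G$. They have dimension $m$ and meet pairwise only in $0$.

Also identify $G$ with $\mathbb F_2^{2m}$. For each edge $e$ of $\Gamma$, choose a set $I_e\subseteq[2m]$ of size $m-36\kappa$ so that
$$|I_{e'}\setminus I_e|\ge m/4\qquad(e\ne e').$$
Random sets work. The expected size of $I_{e'}\setminus I_e$ is at least $0.49m$. By Hoeffding's inequality, a given pair fails with probability at most $\exp(-m/10)<K^{-2}$.

Let $H_e$ and $H'_e$ be the coordinate subspaces supported on $I_e$ and on its complement.

**Subspaces of $Z$.** For indices in $[k]$ with $j<i$, and edges $e$, define
$$\begin{aligned}
L_i&=\ell_i^{\,7}\qquad(\text{for every }i\in[k]),\\
A_e&=G^3\times0^3\times H_e,\\
B_e&=0^3\times G^3\times H'_e,\\
T_{jie}&=\ell_i^{\,3}\times G^2\times\ell_j\times\big((H'_e\cap\ell_j)+(H_e\cap\ell_i)\big).
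\end{aligned}$$
We have $A_e\oplus B_e=Z$, and we call $A_e$ and $B_e$ *partners*. Also
$$\dim(Y+A_e)=\dim B_e=h,\qquad \dim L_i=7m,\qquad\dim T_{jie}\ge8m.$$

**Lemma 8.** Let $S$ be $A_e$ or $B_e$. Let $R$ be any of the spaces $L_i,A_{e'},B_{e'},T_{jie'}$ other than the partner of $S$. Then $S+R$ has codimension at least $m/4$ in $Z$.

*Proof.* Suppose $S=A_e$. If $R$ is $L_i$, $A_{e'}$ or $T_{jie'}$, then the sixth component of $S+R$ has dimension at most $m$. If $R=B_{e'}$ with $e'\ne e$, then the seventh component $H_e+H'_{e'}$ has codimension $|I_{e'}\setminus I_e|\ge m/4$. The case $S=B_e$ is the same, using the first component in place of the sixth. ∎

The spaces $L_j$ and $L_i$ meet in one point, and so do $A_e$ and $B_e$. The next lemma cancels these two intersections against each other using the larger space $T_{jie}$. It is modelled on the Whitney trick in topology.

**Lemma 9.** For $j<i$, the functions
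$$\mathbf 1[L_j]-\mathbf 1[A_e]\qquad\text{and}\qquad\mathbf 1[L_i]+\mathbf 1[B_e]-\mathbf 1[T_{jie}]$$
have disjoint supports.

*Proof.* Write $T=T_{jie}$. We claim that
$$T\cap L_j=B_e\cap L_j,\qquad T\cap A_e=L_i\cap A_e.\tag{2}$$
All these spaces are products, and (2) is immediate in the first six components. In the seventh, write $z=z_1+z_2$ with $z_1\in H'_e\cap\ell_j$ and $z_2\in H_e\cap\ell_i$. If $z\in\ell_j$, then $z_2\in\ell_i\cap\ell_j=0$. If $z\in H_e$, then $z_1\in H_e\cap H_e'=0$. This proves (2).

The first function is supported on the symmetric difference of $L_j$ and $A_e$, which excludes $0$. On $L_j\setminus\{0\}$ we have $\mathbf 1[L_i]=0$ and $\mathbf 1[B_e]=\mathbf 1[T]$. On $A_e\setminus\{0\}$ we have $\mathbf 1[B_e]=0$ and $\mathbf 1[L_i]=\mathbf 1[T]$. So the second function vanishes on both sets. ∎

### 3.3 The checks

**Main checks.** Let $e$ be an edge of colour $\sigma$. Its *rows* are the $2^h$ cosets of $Y+A_e$ in cell $\sigma$. Its *columns* are the $2^h$ cosets of $B_e$ in that cell. Number the rows and the columns arbitrarily.

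For each left vertex $v$ and each $a\in[2^h]$, take the check
$$\sum_{e\ni v}\mathbf 1[\text{row $a$ of $e$}].$$
For each right vertex, take the analogous sums of columns. These checks span a space $V_0$ with $\dim V_0\le\nu2^h$.

**Auxiliary checks.** Let $W$ be the kernel of a uniformly random linear map $E\to\mathbb F_2^{3\kappa}$. For a subspace $S\subseteq E$, write $\bar S=S\cap W$. Then $\dim\bar S\ge\dim S-3\kappa$.

For each $S\in\{A_e,B_e\}$, with partner $S'$, and each $a\in[K^{78}]$, choose a uniformly random subspace
$$Q_{S,a}\subseteq\bar S',\qquad\dim Q_{S,a}=160\kappa.$$
These choices are independent given $W$.

Let $V_1$ be spanned by the indicators of all cosets, in all cells, of the following subspaces.

| Subspaces | Number at most | Dimension at least |
|---|---|---|
| $\bar\Pi_i+\bar L_i$ | $K$ | $h+6\kappa$ |
| $\bar P_{ji}+B_e$ | $K^3$ | $h+21\kappa$ |
| $\bar T_{jie}$ | $K^3$ | $8m-3\kappa\ge h+6\kappa$ |
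| $\bar S+Q_{S,a}$ | $2K^{79}$ | $h+85\kappa$ |

A subspace of dimension $h+d$ has $s2^{h-d}\le K2^{h-d}$ cosets in $X$. Hence, for every outcome of the random choices,
$$\dim V_1\le\big(3K^{4-6}+2K^{80-85}\big)2^h\le4K^{-2}\,2^h.\tag{3}$$

### 3.4 Serving one batch

**Lemma 10.** For each fixed batch $(x_1,\dots,x_k)\in X^k$, the space $V_0+V_1$ serves it with probability at least $1/2$.

*Proof.* Choose an induced matching $e_1,\dots,e_k$ of $\Gamma$ in which the colour of $e_i$ is the cell of $x_i$.

A given nonzero vector lies in $W$ with probability $K^{-3}$. So with probability at least $1-1/K$,
$$(x_i+W)\cap(x_j+W)=\emptyset\qquad\text{whenever }x_i\ne x_j.\tag{4}$$
Fix such a $W$. Write $j\prec i$ if $j<i$ and $x_j=x_i$.

**Step 1: functions with the right supports.** Define
$$\begin{aligned}
g_i={}&\sum_{y\in\bar\Pi_i}\mathbf 1[x_i+y+\bar L_i]\;-\sum_{l:\,i\prec l}\ \sum_{y\in\bar P_{il}^*}\mathbf 1[x_i+y+\bar A_{e_i}]\\
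&+\sum_{j:\,j\prec i}\ \sum_{y\in\bar P_{ji}^*}\Big(\mathbf 1[x_i+y+\bar B_{e_j}]-\mathbf 1[x_i+y+\bar T_{jie_j}]\Big).
\end{aligned}\tag{5}$$
We claim that the $g_i$ satisfy (1). Since $g_i$ is supported in $x_i+W$, condition (4) gives disjoint supports when $x_i\neq x_j$.

Split the cell of $x_i$ into the slices $x_i+y+Z$, for $y\in Y$. The function $g_i$ is supported on slices with $y\in\bar\Pi_i$. On the slice $y=0$ it equals $\mathbf 1[x_i+\bar L_i]$, so $g_i(x_i)=1$.

Now let $j\prec i$. The supports of $g_j$ and $g_i$ can meet only in slices with $y\in\bar P_{ji}$. In the slice $y=0$ they meet only at $x_i$. If $y\in\bar P_{ji}^*$, then $y$ lies in no third $\Pi_l$. On this slice, $g_j$ and $g_i$ are therefore the translates by $x_i+y$ of
$$\mathbf 1[\bar L_j]-\mathbf 1[\bar A_{e_j}]\qquad\text{and}\qquad\mathbf 1[\bar L_i]+\mathbf 1[\bar B_{e_j}]-\mathbf 1[\bar T_{jie_j}].$$
These are the two functions of Lemma 9 multiplied by $\mathbf 1[W]$, so their supports are disjoint. This proves the claim.

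**Step 2: completing $g_i$ to a check.** Let $\mathrm{Row}_i$ be the main check at the left end of $e_i$ to which $e_i$ contributes the row $x_i+Y+A_{e_i}$. Let $\mathrm{Col}_i$ be the main check at its right end to which it contributes the column $x_i+B_{e_i}$. Put
$$\begin{aligned}
\varphi_i={}&\mathbf 1[x_i+\bar\Pi_i+\bar L_i]-\mathrm{Row}_i\\
&+\sum_{j:\,j\prec i}\Big(\mathbf 1[x_i+\bar P_{ji}+B_{e_j}]-\mathrm{Col}_j-\sum_{y\in\bar P_{ji}^*}\mathbf 1[x_i+y+\bar T_{jie_j}]\Big).
\end{aligned}$$
Every term lies in $V_0+V_1$.

The set $x_i+\bar P_{ji}+B_{e_j}$ is the disjoint union of the columns $x_i+y+B_{e_j}$, for $y\in\bar P_{ji}$. The column with $y=0$ cancels the contribution of $e_j$ to $\mathrm{Col}_j$.

Split each remaining row of an edge $e$ into cosets of $\bar A_e$, and each remaining column into cosets of $\bar B_e$. Comparing with (5), we see that $\varphi_i-g_i$ is a signed sum of the indicators of the following sets, which we call *loose pieces*:

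1. the cosets of $\bar A_{e_i}$ in $x_i+Y+A_{e_i}$, except those through the points $x_i+y$ with $y\in\bar P_{il}^*$ and $i\prec l$;
2. for $j\prec i$ and $y\in\bar P^*_{ji}$, the cosets of $\bar B_{e_j}$ in $x_i+y+B_{e_j}$, except the one through $x_i+y$;
3. the cosets making up the rows and columns contributed by edges outside the matching.

Call the cosets appearing in (5) *fixed pieces*. A piece has *type* $R$ if it is listed as a coset of $\bar R$. We consider the pieces for all $i$ together, counted with multiplicity.

A row splits into at most $K^{75}$ pieces, and a column into at most $K^3$. The total number of fixed and loose pieces is thus at most
$$k\big(3K^{48}+K\cdot K^{75}+k(K^{24}+K)K^3\big)\le K^{78}.$$

We need the following fact.

> $(*)$ A loose piece is disjoint from every piece, fixed or loose, of the partner type.

Consider the types $A_e$ and $B_e$. Suppose first that $e$ is outside the matching. Because the matching is induced, at most one endpoint of $e$ lies on it. So at most one of the two types occurs at all.

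Suppose instead that $e=e_j$. All pieces of type $A_e$ lie in the row $x_j+Y+A_e$. All pieces of type $B_e$ lie in columns $x_j+y+B_e$ with $y\in\bar P_{ji}^*$ and $j\prec i$, and these columns are distinct. Such a column meets the row only in the point $x_j+y$. By items 1 and 2, no loose piece of either type contains that point. This proves $(*)$.

**Step 3: moving the loose pieces.** Number the loose pieces. Suppose the $a$-th is $C$, has type $S$, and occurs in $\varphi_i-g_i$ with sign $\epsilon$. Put $Q=Q_{S,a}$, and subtract $\epsilon\mathbf 1[C+Q]\in V_1$ from $\varphi_i$. Since $Q\cap\bar S=0$, this replaces the term $\epsilon\mathbf 1[C]$ by $-\epsilon\mathbf 1[C+Q^*]$. Call $C+Q^*$ the *moved piece*.

Doing this for every loose piece gives functions $f_i\in V_0+V_1$. Each $f_i$ is $g_i$ plus a signed sum of indicators of moved pieces. Each $x_i$ lies in a fixed piece. So by Step 1, the $f_i$ satisfy (1) provided that every moved piece avoids all fixed pieces and all other moved pieces.

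Let $C,S,Q$ be as above, and let $S'$ be the partner of $S$. Let $C'$ be another piece in the same cell, of type $R$. Its final position is a union of at most $K^{160}$ translates $C'+q'$, where $q'=0$ if $C'$ is fixed. Given $W$, these shifts are independent of $Q$, and we condition on them.

*Case $R=S'$.* By $(*)$, the pieces $C$ and $C'$ are disjoint. They therefore lie in different cosets of $\bar S+\bar S'$. All shifts applied to either piece belong to $\bar S+\bar S'$, so the two remain disjoint.

*Case $R\ne S'$.* For a given $q'$, the set
$$\{q\in\bar S':(C+q)\cap(C'+q')\ne\emptyset\}$$
is either empty or a coset of $\bar S'\cap(\bar S+\bar R)$. Since $S\oplus S'=Z$, we have $|\bar S+\bar S'|\ge K^{-6}|Z|$. By Lemma 8, the density of the displayed set in $\bar S'$ is at most
$$\frac{|\bar S+\bar R|}{|\bar S+\bar R+\bar S'|}\le K^6\,2^{-m/4}\le K^{-494}.$$
Each nonzero vector of $\bar S'$ lies in $Q$ with probability at most $K^{160}/|\bar S'|$. So $Q^*$ meets the set with probability at most $K^{160-494}$.

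There are at most $K^{160}$ shifts $q'$ and at most $K^{156}$ pairs of pieces. The probability of any collision is therefore at most $K^{156+160+160-494}=K^{-18}$. The overall failure probability is at most $K^{-1}+K^{-18}<1/2$. ∎

### 3.5 Proof of Proposition 6

Let $V$ be the sum of $V_0$ and $K^2$ independent copies of $V_1$. By Lemma 10, it fails to serve a given batch with probability at most $2^{-K^2}$.

We have $\log|X|<30000(\kappa+1)+15<K$, so there are $|X|^k<2^{K^2}$ batches. Hence some outcome $V$ serves all of them. By (3),
$$\dim V\le(\nu+4)2^h=(\nu+4)\sqrt{|X|/s}\le2^8(\nu+4)\sqrt{n/s}.$$
Since $\nu\le2K$ and $n\ge K^{30000}$, this is at most $n$. Thus $|X|-\dim V\ge n$, and Lemma 7 applies. ∎

## 4. Larger batches: proof of Theorem 2

Here the parities are sums over random blocks. When a data symbol is needed a second time, the decoder treats it as a new request. We show that this process dies out. The notation of this section is independent of Section 3.

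We may assume that $n$ is large in terms of $\gamma$, since replication handles bounded $n$. We may also assume $k\ge\log n$, since otherwise Theorem 1, applied with $\max(k,3)$, gives the result. Put
$$M=2\lceil2/\gamma\rceil,\quad T=(4M+1)k,\quad J=26T^2,\quad D=\lceil\sqrt n\rceil,\quad B=52TD,\quad\mu=2T/D .$$
For large $n$ we have $\mu\le n^{-\gamma/2}\le1/4$ and $J\le B/2$.

**The code.** Choose $M$ uniformly random functions $[n]\to[B]$, whose fibres we call *short blocks*. Choose $T$ uniformly random functions $[n]\to[D]$, whose fibres we call *long blocks*. All the functions are independent, and blocks are indexed by function and value.

Store the $n$ data symbols and the sum of the data over each block. The redundancy is $MB+TD=O_\gamma(k\sqrt n)$.

**The decoder.** Place one token on the requested position for each request. Process the tokens in order of creation. A token at position $y$ is handled by the first rule that applies:

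1. If data symbol $y$ has not been read, read it.
2. If one of the $M$ short blocks containing $y$ is unopened, open the first such block.
3. Otherwise, open the long block containing $y$ for the next unused long function.

To *open* a block means to read its stored sum and place a child token on each of its points other than $y$. The decoder aborts if it needs more than $J$ short blocks or more than $T$ long blocks.

If it does not abort, each request is the root of a finite tree of tokens. The value at a token is either read directly, or equals a stored sum minus the values at its children. No stored symbol is read twice. So the $k$ trees give disjoint recovery sets.

It remains to show that for a fixed batch the decoder aborts with probability less than $n^{-k}$.

**Domination by independent variables.** Reveal the value and the contents of a block only when it is opened. The decoder's actions depend only on this information.

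Condition on the history. For any short function, the points outside its opened blocks have independent uniform values among at least $B-J\ge B/2$ remaining values. So when a short block is opened at $y$, the other points join it independently, each with probability at most $2/B$. For a long block the probability is $1/D$.

We can therefore couple the process with mutually independent Bernoulli variables $\xi_{i,y}$ of mean $2/B$, for $i\le J$, and $\eta_{i,y}$ of mean $1/D$, for $i\le T$. In this coupling, the $i$-th short opening places a token on $y$ only if $\xi_{i,y}=1$, and likewise for long openings and $\eta_{i,y}$.

The variables
$$N_y=\sum_{i\le J}\xi_{i,y}+\sum_{i\le T}\eta_{i,y}\qquad(y\in[n])$$
are independent and have mean $2J/B+T/D=\mu$. A union bound gives $\Pr[N_y\ge i]\le\mu^i$.

**Counting openings.** Write $z_+=\max(z,0)$, and let $a_y$ be the number of requests for $y$. Position $y$ receives at most $a_y+N_y$ tokens, and the first one reads the symbol directly. So at most $a_y+(N_y-1)_+$ tokens at $y$ call for a block.

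A token at $y$ calls for a long block only when all $M$ short blocks through $y$ are open. At most $N_y$ of these were opened from other positions, so at least $M-N_y$ tokens at $y$ were spent on short blocks. Hence at most $a_y+2(N_y-M/2)_+$ tokens at $y$ call for a long block.

Since $\sum_y a_y=k$, an abort implies
$$\sum_y(N_y-1)_+>25T^2\qquad\text{or}\qquad\sum_y(N_y-M/2)_+>2Mk.\tag{6}$$

**The first event in (6).** We have
$$\mathbb E\,2^{(N_y-1)_+}\le1+\sum_{i\ge2}2^{i-1}\mu^i\le1+4\mu^2,\qquad4n\mu^2\le16T^2.$$
By independence and Markov's inequality, the event has probability at most
$$\exp(16T^2)\,2^{-25T^2}\le2^{-T^2}\le n^{-2k}.$$
The last step uses $k\ge\log n$.

**The second event in (6).** Let $\lambda=n^{\gamma/4}$, so that $\lambda\mu\le1/2$. Then
$$\mathbb E\,\lambda^{(N_y-M/2)_+}\le1+\mu^{M/2}\sum_{i\ge1}(\lambda\mu)^i\le1+1/n.$$
So the event has probability at most $3\lambda^{-2Mk}\le3n^{-2k}$.

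The decoder thus aborts with probability at most $4n^{-2k}<n^{-k}$. There are $n^k$ batches, so some choice of the random functions works for all of them. ∎

## 5. Open questions

Theorem 1 leaves a factor $\log^{3/2}k$ between the upper and lower bounds. This loss comes entirely from Lemma 5. By Proposition 6, an $(s,k)$-universal graph with $O(\sqrt{sk})$ vertices, for some $s$ polynomial in $k$, would remove it, possibly with a smaller $c$.

We do not know how far the exponent $(1+\varepsilon)/2$ extends beyond small $\varepsilon$. It also remains to match our bounds with explicit constructions.
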